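\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}

\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\gr}{\mathop{\rm gr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf
Kleinian singularities and generalized symmetries\\ of heat equations with potentials
\par}

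\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We study which algebras arise as algebras of linear generalized symmetries of the equations $u_t=u_{xx}+V(t,x)u$.
If such an algebra is noncommutative and its algebra of principal symbols is finitely generated,
then we prove that the latter is either toric
or of finite codimension in the coordinate ring of a Kleinian singularity of type $D$ or~$E$.
We then show that every quantization of every singularity of these types is the complete symmetry algebra of some equation.
The corresponding potentials solve an explicit compatible system,
which we associate with an arbitrary finite subgroup of ${\rm SL}(2,\CC)$
and which is a noncommutative-group counterpart of the periodic dressing chain.
Thus, the two nonsolvable cases of Lie's group classification are the first members of a full $ADE$ list.
In particular, there are real equations that have no nontrivial symmetries of order less than twelve
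and whose symmetry algebra is generated by three noncommuting operators of orders 12, 20 and~30.
}\par\vspace{4mm}

\section{Introduction}

Point transformations reduce any homogeneous linear second-order evolution equation in one space variable
to a heat equation with potential,
\begin{gather}\label{eq:Heat}
u_t=u_{xx}+V(t,x)u.
\end{gather}
Over the complex numbers, \eqref{eq:Heat} is also the one-dimensional nonstationary Schr\"odinger equation.
The group classification of this class goes back to Lie~\cite{lie}; see~\cite{pki} for a modern account.
An equation~\eqref{eq:Heat} has a nontrivial Lie symmetry exactly when it is equivalent to an equation with a time-independent potential.
Its essential Lie invariance algebra is nonsolvable exactly when it is equivalent to an equation with $V=0$ or $V=c/x^2$.

Much less is known about symmetries of higher orders.
The linear generalized symmetries of~\eqref{eq:Heat} are given by differential operators,
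which constitute an associative algebra~$\Lambda(V)$.
Koval and Popovych~\cite{kp} identified $\Lambda(0)$ with the first Weyl algebra.
The second Weyl algebra plays the same role for the Kolmogorov equation~\cite{pkp},
and the authors of~\cite{pkp} stress how few symmetry algebras have been described completely.
For nonzero potentials, one line of research takes~$V$ to be independent of time and fixes the order of a symmetry.
Orders up to five already lead to elliptic functions, Painlev\'e transcendents and their higher analogues~\cite{fn,msw,nof}.
Another line allows any order but prescribes a commutation relation.
This gives commuting operators~\cite{kri}, string equations~\cite{sch} and ladder operators.
The last ones are governed by the periodic dressing chain~\cite{adl,vs}
and generate quantizations of the Kleinian singularities of type~$A$~\cite{hod}.

In the present paper we prescribe neither the orders, nor the relations, nor the dependence on time,
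and ask what the algebra~$\Lambda(V)$ can be.
We call an algebra of symmetry operators \emph{polynomial} if the algebra of their principal symbols is finitely generated.
Our first result (Theorem~\ref{thm:Classification}) is that noncommutative polynomial algebras are of two kinds only.
After a change of time, their symbols become polynomials in two canonical variables~$p$ and~$q$.
Either the integral closure of the symbol algebra is spanned by monomials, and we call the algebra toric,
or the symbol algebra has finite codimension in $\CC[p,q]^\Gamma$
for a binary dihedral, tetrahedral, octahedral or icosahedral group~$\Gamma$.
A polynomial algebra that contains a nontrivial Lie symmetry is always toric,
so the second possibility cannot occur for the complete algebra of a time-independent potential.

Our main result is that it does occur for time-dependent potentials, in all conceivable ways.
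The filtered quantizations of $\CC[p,q]^\Gamma$ are the algebras $\mathcal O^\lambda(\Gamma)$
of Crawley-Boevey and Holland~\cite{cbh,los}.
For each finite subgroup $\Gamma\subset{\rm SL}(2,\CC)$ and each value of the parameter~$\lambda$,
we write down a compatible system of differential equations, which we call the dressing chain on~$\Gamma$.
Its solutions provide potentials~$V$, and we prove (Theorem~\ref{thm:Main}) that
\[
\Lambda(V)\simeq\mathcal O^\lambda(\Gamma)
\]
for a very general solution whenever $|\Gamma|\geqslant3$.
The two theorems together give the complete list of the nontoric algebras~$\Lambda(V)$
with finitely generated, integrally closed symbol algebra (Corollary~\ref{cor:List}).
To our knowledge, no equation with a complete symmetry algebra of type $D$ or~$E$ was known before.
We do not claim that $\Lambda(V)$ is always polynomial, and we do not list all potentials with a given algebra.

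Several ideas are borrowed.
The proof of Theorem~\ref{thm:Classification} adapts the description of normal graded surfaces by rational divisors on curves~\cite{pin},
and platonic triples enter it as they do in the theory of quotient singularities.
The matrix operators behind the chain have the shape of the Lax operators of the $N$-wave system,
and they act like Dunkl operators.
Nonlinear systems built from modules over the Weyl algebra, which are related to the case of trivial~$\lambda$,
were studied by Boalch~\cite{boa}.

Section~\ref{sec:Symbols} collects general properties of symmetry operators and their symbols.
Polynomial algebras are classified in Section~\ref{sec:Classification}.
In Section~\ref{sec:Chains} we introduce the dressing chains on finite groups and construct the symmetries of the associated equations.
Section~\ref{sec:Complete} contains the proof that there are no other symmetries.
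Open problems are discussed in Section~\ref{sec:Conclusion}.

\section{Symmetry operators and their symbols}\label{sec:Symbols}

Unless stated otherwise, functions are holomorphic on a polydisc in $\CC^2_{t,x}$, which we shrink when necessary.
Dots and primes denote derivatives with respect to~$t$ and~$x$, and $\p:=\p_x$.
For an operator $A=\sum_{j=0}^na_j\p^j$, the vector field $(Au)\p_u$ is a generalized symmetry of~\eqref{eq:Heat} if and only if
\[
\delta_VA:=\dot A-[\p^2+V,A]=0.
\]
Such operators constitute the algebra $\Lambda=\Lambda(V)$, filtered by the spaces~$\Lambda^n$ of operators of order at most~$n$.
The coefficient of $\p^{j+1}$ in $\delta_VA$ is
\begin{gather}\label{eq:DetEq}
-2a_j'+\dot a_{j+1}-a_{j+1}''+\sum_{i>j+1}\binom i{j+1}a_i\,\p^{i-j-1}V.
\end{gather}
For $A\in\Lambda$ of order~$n$ we thus have $a_n'=0$ and $2a_{n-1}'=\dot a_n$. In particular, $\Lambda^0=\CC$.
The \emph{symbol} of~$A$ is $a_n(t)\xi^n$.
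The symbols of the elements of a unital subalgebra $\mathcal A\subseteq\Lambda$ span a graded commutative domain $\gr\mathcal A$.
The commutator of symmetries of orders~$n$ and~$l$ has order at most $n+l-2$, and it induces on $\gr\mathcal A$ the Poisson bracket
\begin{gather}\label{eq:Bracket}
\{\alpha\xi^n,\beta\xi^l\}=\tfrac12(n\alpha\dot\beta-l\dot\alpha\beta)\xi^{n+l-2}.
\end{gather}
We put $p:=\xi$ and $q:=2t\xi$.
Then $\{p,q\}=1$, and $\CC[p,q]$ is spanned by the symbols $\alpha(t)\xi^n$ in which $\alpha$ is a polynomial of degree at most~$n$.

For any function~$T(t)$ with $\dot T\ne0$, the transformation
\[
\tilde t=T,\quad \tilde x=\dot T^{1/2}x,\quad \tilde u=\exp\big(-\ddot Tx^2/(8\dot T)\big)u
\]
preserves the class~\eqref{eq:Heat}, see \cite[Proposition~1]{kp}. We call it a \emph{change of time}.
It replaces the leading coefficient~$a_n$ by $\dot T^{n/2}a_n$.
Hence a symbol of degree $2j$ transforms as the $j$th power of a vector field on the $t$-line.

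Bounds for $\dim\Lambda^n$ are known, cf.~\cite{nof,ser}.
We need a version that controls the dependence on~$V$.
In the next lemma, formal variables $\tau$ and~$\chi$ replace $t$ and~$x$.

\begin{lemma}\label{lem:Matrix}
Let $N:=\frac12(n+1)(n+2)$.
There is a matrix $O_n(V)$ with $N$ columns and countably many rows,
whose entries are polynomials over~$\mathbb Q$ in the Taylor coefficients of~$V$, with the following property.
For any commutative $\mathbb Q$-algebra~$\mathbb A$ and any $V\in\mathbb A[[\tau,\chi]]$,
the module of solutions of $\delta_VA=0$ of order at most~$n$ with coefficients in $\mathbb A[[\tau,\chi]]$
is isomorphic to $\ker O_n(V)\subseteq\mathbb A^N$, compatibly with homomorphisms of~$\mathbb A$.
In particular, $\dim\Lambda^n\leqslant N-\rank O_n(V)$, where $V$ is expanded at any point of its domain.
\end{lemma}

\begin{proof}
Assign the weights $2$, $1$ and $-1$ to $\tau$, $\chi$ and~$\p$.
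The module $\mathcal D^n$ of formal operators of order at most~$n$ is the product of its weight components,
which have finite ranks and weights at least~$-n$.
The map $\delta_0\colon\mathcal D^n\to\mathcal D^{n+1}$ is homogeneous of weight~$-2$.
A homogeneous operator is a polynomial in $\tau$, $\p$ and $2\tau\p+\chi$,
and the derivation $\delta_0$ sends these three elements to $1$, $0$ and~$0$.
Hence the kernel~$W^n$ of~$\delta_0$ on~$\mathcal D^n$ has the basis $\p^i(2\tau\p+\chi)^j$, $i+j\leqslant n$.

Choose, over~$\mathbb Q$, a linear map $\pi\colon\mathcal D^{n+1}\to\mathcal D^n$ of weight~$2$
such that $1-\pi\delta_0$ is a projection onto~$W^n$.
The map $A\mapsto\pi[V,A]$ raises weights by at least two, so the series $J_V:=\sum_{i\geqslant0}(\pi\circ{\rm ad}_V)^i$ converges.
If $\delta_VA=0$, then $A-\pi[V,A]=(1-\pi\delta_0)A\in W^n$, i.e., $A\in J_VW^n$.
Since $J_V$ is invertible, the matrix of $\delta_VJ_V|_{W^n}$ has the required property.
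\end{proof}

The spaces~$\Lambda^n$ are thus finite-dimensional, and the Shapovalov--Shirokov theorem~\cite{ss} applies as in~\cite{kp}.
Up to equivalence, each generalized symmetry of~\eqref{eq:Heat} is the sum of a linear one
and a field $h(t,x)\p_u$, where $h$ is a solution. This is why we consider only~$\Lambda$.

\begin{lemma}\label{lem:Commutative}
A unital subalgebra $\mathcal A\subseteq\Lambda$ is commutative if and only if
all homogeneous components of $\gr\mathcal A$ have dimension at most one.
\end{lemma}

\begin{proof}
By~\eqref{eq:Bracket}, nonproportional symbols of the same degree have a nonzero bracket.
Conversely, suppose that there are no such symbols but $\mathcal A$ is noncommutative.
Choose noncommuting $A,B\in\mathcal A$, of orders $n$ and~$l$,
for which the negative integer $\kappa:=\ord[A,B]-n-l$ is maximal.
For some constant $c\ne0$, the operator $C:=A^l-cB^n$ has order less than~$nl$.
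On the other hand, $[A,C]=-c[A,B^n]$ has order exactly $\kappa+n+nl$.
The pair $(A,C)$ contradicts the choice of~$\kappa$.
\end{proof}

\section{Classification of polynomial symmetry algebras}\label{sec:Classification}

A unital subalgebra $\mathcal A\subseteq\Lambda$ is called \emph{polynomial} if $\gr\mathcal A$ is finitely generated.
This means that there are finitely many operators in~$\mathcal A$ such that each element of~$\mathcal A$
is a linear combination of ordered monomials in them whose orders do not exceed the order of that element.
We call~$\mathcal A$ \emph{toric} if, after a change of time,
the integral closure of $\gr\mathcal A$ is spanned by monomials $p^iq^j$.

Recall Klein's list of the noncyclic finite subgroups $\Gamma\subset{\rm SL}(2,\CC)$.
Each of them contains~$-1$,
and the quotient map $\mathbb P^1\to\mathbb P^1/\Gamma\simeq\mathbb P^1$ has three branch points with ramification indices $m_1$, $m_2$ and~$m_3$.
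\begin{center}
\begin{tabular}{lcccc}
\hline
$\Gamma$ & type & $|\Gamma|$ & $(m_1,m_2,m_3)$ & degrees of basic invariants\\
\hline
binary dihedral, $m\geqslant2$ & $D_{m+2}$ & $4m$ & $(2,2,m)$ & $4,\ 2m,\ 2m+2$\\
binary tetrahedral & $E_6$ & $24$ & $(2,3,3)$ & $6,\ 8,\ 12$\\
binary octahedral & $E_7$ & $48$ & $(2,3,4)$ & $8,\ 12,\ 18$\\
binary icosahedral & $E_8$ & $120$ & $(2,3,5)$ & $12,\ 20,\ 30$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:Classification}
Let $\mathcal A$ be a noncommutative polynomial algebra of symmetry operators of an equation~\eqref{eq:Heat}.
After a change of time, we have $\gr\mathcal A\subseteq\CC[p,q]$, and exactly one of the following holds:
\begin{itemize}\itemsep=0ex
\item[\rm(i)] $\mathcal A$ is toric;
\item[\rm(ii)] $\gr\mathcal A$ is a subalgebra of finite codimension in $\CC[p,q]^\Gamma$
for a noncyclic finite subgroup $\Gamma\subset{\rm SL}(2,\CC)$.
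\end{itemize}
\end{theorem}

\begin{proof}
Put $R:=\gr\mathcal A$, and let $R^\circ$ be obtained from~$R$ by inverting all nonzero homogeneous elements.
The bracket~\eqref{eq:Bracket} extends to~$R^\circ$.

\medskip\noindent{\it The time curve.}
By Lemmas~\ref{lem:Matrix} and~\ref{lem:Commutative}, the Krull dimension of~$R$ equals two.
Hence the degree-zero component~$K$ of~$R^\circ$, which consists of meromorphic functions of~$t$,
is the function field of a smooth projective curve~$C$ of some genus~$g$.
For a nonconstant $s\in K$ put $\eta_s:=\dot s\xi^{-2}$.
This element belongs to~$R^\circ$ because $\{a,s\}=\frac n2a\eta_s$ for $a$ of degree~$n$.

For a point $P\in C$ with a local parameter $s\in K$ and a nonzero $a\in R^\circ$ of degree~$n$, define
\[
v_P(a):=\tfrac12\ord_P\big(a^2\eta_s^{\,n}\big).
\]
This number does not depend on the choice of~$s$ and is additive with respect to products.
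The expression $a^2\eta_s^{\,n}({\rm d}s)^{-n}$ is a rational section of the $n$th power of the tangent bundle of~$C$, and so
\begin{gather}\label{eq:Degree}
\sum_{P\in C}v_P(a)=n(1-g).
\end{gather}
Let $\mu_P$ be the minimum of $2v_P(a)/\deg a$ over nonzero homogeneous $a\in R$ of positive degree.
It is attained at one of the generators of~$R$ and vanishes for all but finitely many~$P$.
The function $\nu_P(a):=v_P(a)-\frac12\mu_P\deg a$ is nonnegative on~$R$.

\medskip\noindent{\it The local condition.}
For $a$ and~$b$ of degrees $n$ and~$l$, the formula~\eqref{eq:Bracket} reads
\[
\{a,b\}=\frac12\,ab\,\eta_s\frac{{\rm d}}{{\rm d}s}\ln\frac{b^n}{a^l},\qquad\frac{b^n}{a^l}\in K.
\]
Fix $a\in R$ with $n>0$ and $\nu_P(a)=0$.
Then $\ord_P(b^n/a^l)=n\nu_P(b)$, and therefore
\begin{gather}\label{eq:Lowering}
\{a,b\}\ne0\quad\mbox{and}\quad\nu_P(\{a,b\})=\nu_P(b)-(1-\mu_P)\quad\mbox{whenever}\quad\nu_P(b)\ne0.
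\end{gather}
Suppose that $\mu_P<1$.
Since $R$ is closed under the bracket and $\nu_P\geqslant0$ on~$R$,
iterating~\eqref{eq:Lowering} shows that $\nu_P(b)\in(1-\mu_P)\mathbb N_0$ for all nonzero homogeneous $b\in R$.
The local parameter~$s$ is a ratio of two such elements, and $\nu_P(s)=1$.
Thus, at every point either $\mu_P\geqslant1$ or
\begin{gather}\label{eq:Orbifold}
\mu_P=1-\frac1{m_P}\quad\mbox{with}\quad m_P\in\mathbb N,\qquad\mbox{and then}\quad m_P\nu_P(b)\in\mathbb Z.
\end{gather}
If $R$ contains an element $b\ne0$ of odd degree~$l$, then \eqref{eq:Orbifold} gives $2m_Pv_P(b)\equiv l(m_P-1)\bmod2$.
As $2v_P(b)\in\mathbb Z$, this forces $m_P$ to be odd and $v_P(b)$ to be an integer.

\medskip\noindent{\it The global condition.}
Take nonproportional $a,b\in R$ of the same degree~$n$.
By~\eqref{eq:Degree}, both $\sum_P\nu_P(a)$ and $\sum_P\nu_P(b)$ are equal to $\frac n2(2-2g-\sum_P\mu_P)$.
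This number is positive, since otherwise $a/b$ would have neither zeros nor poles.
All $\mu_P$ are nonnegative, and hence
\[
g=0,\qquad\sum_P\mu_P<2.
\]
Each nonzero $\mu_P$ is at least~$\frac12$.
Consequently, either at most two of the $\mu_P$ are nonzero,
or exactly three are nonzero and they have the form~\eqref{eq:Orbifold} with $1/m_1+1/m_2+1/m_3>1$.
The latter triples are those from the table.

Let $\bar R$ be spanned by the homogeneous $a\in R^\circ$ with $\nu_P(a)\geqslant0$ for all~$P$.
This ring is integrally closed and contains~$R$.
If $n$ is even and divisible by the degrees of all generators of~$R$,
then the components of~$\bar R$ of degrees $jn$, $j\in\mathbb N_0$, form the section ring of a line bundle on~$C$.
The degree-$n$ component of~$R$ is a linear system of this bundle without base points,
so the section ring is integral over~$R$.
Therefore, $\bar R$ is the integral closure of~$R$.

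\medskip\noindent{\it At most two points.}
Choose a coordinate on $C\simeq\mathbb P^1$ such that $\mu_P=0$ for $P\ne0,\infty$, and take it as the new time.
Then $K=\CC(t)$, and $R^\circ$ has the component $\CC(t)\xi^n$ in each even degree~$n$.
If $b=\beta\xi^l\in R$ is a nonzero element of odd degree,
then $v_P(b)$ is an integer at all points with $\mu_P<1$.
There is at most one other point, so \eqref{eq:Degree} shows that $v_P(b)$ is an integer everywhere.
Hence the rational function $\beta^2$ has only even orders, and $\beta\in\CC(t)$.
It follows that each nonzero component of~$\bar R$, say of degree~$n$, is spanned by the monomials $p^iq^j$
with $i+j=n$, $j\geqslant\frac12n\mu_0$ and $i\geqslant\frac12n\mu_\infty$.
This is case~(i).

\medskip\noindent{\it Three points.}
One of the $m_i$ equals two, so all degrees in~$R$ are even.
Let $\Gamma$ be the group with the triple $(m_1,m_2,m_3)$.
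Identify $C$ with $\mathbb P^1/\Gamma$, matching the three points with the branch points,
and take an affine coordinate on the covering line as the new time.
Near a point over~$P$, the covering has the form $s=\varsigma^{m_P}$.
The pullback of an element $a\in R^\circ$ of degree $2j$, viewed as the $j$th power of a vector field, has there the order
\[
m_Pv_P(a)-j(m_P-1)=m_P\nu_P(a).
\]
Thus, the degree-$2j$ component of~$\bar R$ consists of the $\Gamma$-invariant holomorphic sections
of the $j$th power of the tangent bundle of~$\mathbb P^1$.
These are the invariant binary forms of degree~$2j$, i.e., $\bar R=\CC[p,q]^\Gamma$.

The conductor $\mathfrak c:=\{c\in\bar R\mid c\bar R\subseteq R\}$ is a nonzero homogeneous ideal of~$\bar R$.
It is stable under brackets with elements $a\in R$,
since $\{a,c\}b=\{a,cb\}-c\{a,b\}\in R$ for $c\in\mathfrak c$ and $b\in\bar R$.
By~\eqref{eq:Lowering}, for each~$P$ it contains an element with $\nu_P=0$.
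Hence the elements of~$\mathfrak c$ have no common zeros in $\CC^2\setminus\{0\}$,
and $\mathfrak c\subseteq R$ has finite codimension in~$\bar R$.
This is case~(ii).

The two cases exclude each other, because the local fundamental group of a toric surface singularity is abelian.
\end{proof}

A nontrivial Lie symmetry corresponds to an operator of order one or two,
whereas the nonconstant invariants of a noncyclic group have degree at least four.
So case~(ii) is impossible if $\mathcal A$ contains such a symmetry.
For subalgebras, case~(ii) is easily realized by the $\Gamma$-invariants of the Weyl algebra~$\Lambda(0)$.
The substantial question is whether it is realized by the entire algebra~$\Lambda(V)$.

\section{Dressing chains on finite groups}\label{sec:Chains}

Let $\Gamma\subset{\rm SL}(2,\CC)$ be any finite subgroup, and let $\lambda\colon k\mapsto\lambda_k$ be a class function on~$\Gamma$ with $\lambda_1=1$.
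Denote by $H_\lambda$ the algebra generated by~$\Gamma$ and two elements $\hat p$ and~$\hat q$ subject to the relations
\[
k\begin{pmatrix}\hat p\\\hat q\end{pmatrix}k^{-1}=k^{-1}\cdot\begin{pmatrix}\hat p\\\hat q\end{pmatrix},\quad k\in\Gamma,
\qquad
[\hat p,\hat q]=\sum_{k\in\Gamma}\lambda_kk^{-1},
\]
where the dot means the action of a matrix on a column.
It is filtered by the degree in $\hat p$ and~$\hat q$.
Put $e:=|\Gamma|^{-1}\sum_kk$ and $\mathcal O^\lambda(\Gamma):=eH_\lambda e$.
Crawley-Boevey and Holland~\cite{cbh} proved that $\gr H_\lambda=\CC[p,q]\rtimes\Gamma$ and $\gr\mathcal O^\lambda(\Gamma)=\CC[p,q]^\Gamma$.

We use the notation
\[
z:=\begin{pmatrix}1\\2t\end{pmatrix},\quad
\omega(v,w):=\det(v,w),\quad
\omega_k:=\omega(z,kz),\quad
d_k:=\det(1-k)=2-\tr k.
\]
Note that $\omega(z,\dot z)=2$, that $d_k\ne0$ for $k\ne1$, and that the polynomial $\omega_k(t)$ is nonzero for $k\ne\pm1$.
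Let $f_k(t,x)$, $k\ne1$, be unknown functions, and set $f_1:=0$.
The \emph{dressing chain on~$\Gamma$} is the system
\begin{subequations}\label{eq:Chain}
\begin{gather}\label{eq:ChainX}
E_k:=\omega_kf_k'+d_kxf_k-\sum_{h\in\Gamma}\omega(z-hz,hz-kz)f_hf_{h^{-1}k}+\lambda_k=0,\\
\label{eq:ChainT}
2d_k\dot f_k=\omega\big((1-k)\dot z,Y_k\big),
\end{gather}
\end{subequations}
where $k$ runs through $\Gamma\setminus\{1\}$ and
\[
Y_k:=(1+k)zf_k''+2\sum_{h\in\Gamma}\Big((z-hz)f_hf'_{h^{-1}k}-(hz-kz)f_h'f_{h^{-1}k}\Big).
\]
The \emph{potential} of a solution of~\eqref{eq:Chain} is
\begin{gather}\label{eq:Potential}
V:=2\sum_{k\in\Gamma}f_k'+U,\qquad U:=-\sum_{k\in\Gamma}d_kf_kf_{k^{-1}}.
\end{gather}

The chain comes from matrix operators with rows and columns indexed by~$\Gamma$.
Let $\mathsf F$ be the matrix with entries $\mathsf F_{g,h}=f_{g^{-1}h}$,
and let $\mathsf Z$ be the diagonal matrix with the vector entries~$gz$.
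Define
\[
\mathcal Z=\begin{pmatrix}\mathcal P\\\mathcal Q\end{pmatrix}:=\mathsf Z\p+\frac x2\dot{\mathsf Z}+[\mathsf Z,\mathsf F],\qquad
\mathcal H:=\p^2+2\mathsf F'+U.
\]
The group acts on columns by $(L_km)_g=m_{k^{-1}g}$, and
\begin{gather}\label{eq:Equivariance}
L_k\mathcal ZL_k^{-1}=k^{-1}\cdot\mathcal Z,\qquad L_k\mathcal HL_k^{-1}=\mathcal H.
\end{gather}
In the next lemma, the $f_k$ and their $x$-derivatives are independent indeterminates,
and differentiation with respect to~$t$ is defined by~\eqref{eq:ChainT}.

\begin{lemma}\label{lem:Identities}
Put $E_1:=0$, and let $\mathsf E$ be the matrix with entries $E_{g^{-1}h}$. Then
\[
[\mathcal P,\mathcal Q]=\sum_{k\in\Gamma}\lambda_kL_{k^{-1}}-\mathsf E.
\]
The operator $\mathsf R:=\dot{\mathcal Z}-[\mathcal H,\mathcal Z]$ has order zero.
Its diagonal entries vanish, and its $(g,gk)$ entry for $k\ne1$ is $d_k^{-1}E_k'\,g(1-k)\dot z$.
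\end{lemma}

\begin{proof}
By~\eqref{eq:Equivariance}, it suffices to compute the rows with index~$1$.
Write $\mathcal Z=\mathsf Z\p+\mathsf B$.
The coefficient of~$\p$ in $[\mathcal P,\mathcal Q]$ vanishes by the Jacobi identity, since diagonal matrices commute.
The $(1,k)$ entry of the remaining term is $\omega(z,\mathsf B_{1,k}')+\sum_h\omega(\mathsf B_{1,h},\mathsf B_{h,k})$.
For $k=1$ it equals $\frac12\omega(z,\dot z)=1$.
For $k\ne1$ it equals
\[
-\omega_kf_k'+\frac x2\,\omega\big((1-k)\dot z,(1-k)z\big)f_k+\sum_h\omega(z-hz,hz-kz)f_hf_{h^{-1}k}=\lambda_k-E_k.
\]
Since $\lambda$ is a class function, the matrix with entries $\lambda_{g^{-1}h}$ is $\sum_k\lambda_kL_{k^{-1}}$.
This proves the first claim.

The coefficient of~$\p$ in~$\mathsf R$ is $\dot{\mathsf Z}-2\mathsf B'-2[\mathsf F',\mathsf Z]=0$, and so
\[
\mathsf R=\dot{\mathsf B}-\mathsf B''+\mathsf Z(2\mathsf F''+U')-2[\mathsf F',\mathsf B].
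\]
Its $(1,1)$ entry is $zU'+2\sum_h(z-hz)(f_hf_{h^{-1}})'$.
This vanishes after symmetrizing with respect to $h\mapsto h^{-1}$, because $2-h-h^{-1}=d_h$.
For $k\ne1$ we get
\[
\mathsf R_{1,k}=(1-k)z\dot f_k+(1-k)\dot z(xf_k)'+Y_k.
\]
The vectors $(1-k)z$ and $(1-k)\dot z$ form a basis with determinant $2d_k$,
and the equation~\eqref{eq:ChainT} says that $\omega(\mathsf R_{1,k},(1-k)\dot z)=0$.
Finally, the identities
\begin{gather*}
\omega(z-kz,z+kz)=2\omega_k,\\
\omega(z-kz,hz-kz)=-\omega(z-kz,z-hz)=\omega(z-hz,hz-kz)
\end{gather*}
give $\omega((1-k)z,\mathsf R_{1,k})=2E_k'$. The second claim follows.
\end{proof}

Let $\mathcal M$ be the affine variety with the coordinates $t$, $x$ and $f_k$, $k\ne\pm1$,
that is defined by the inequalities $x\ne0$ and $\omega_k(t)\ne0$, $k\ne\pm1$.

\begin{proposition}\label{prop:Compatibility}
The system~\eqref{eq:Chain} defines two commuting algebraic vector fields $\p_t$ and~$\p_x$ on~$\mathcal M$.
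In particular, a unique local holomorphic solution of~\eqref{eq:Chain} passes through each point of~$\mathcal M$.
\end{proposition}

\begin{proof}
Let $I$ be the ideal generated by the $E_k$ and all their $x$-derivatives.
Apply the derivation $\p_t-{\rm ad}_{\mathcal H}$, which annihilates the~$L_k$, to the first identity of Lemma~\ref{lem:Identities}.
Denoting the components of~$\mathsf R$ by $\mathsf R^p$ and~$\mathsf R^q$, we obtain
\[
\dot{\mathsf E}=[\mathcal H,\mathsf E]-[\mathsf R^p,\mathcal Q]-[\mathcal P,\mathsf R^q].
\]
All coefficients on the right-hand side belong to~$I$. Hence $I$ is stable under~$\p_t$.

If $-1\in\Gamma$, then $E_{-1}$ is the sum of $4xf_{-1}$ and a polynomial in $t$ and the $f_k$ with $k\ne\pm1$.
For $k\ne\pm1$, the equation $E_k=0$ can be solved for~$f_k'$.
Therefore, after inverting $x$ and the~$\omega_k$ with $k\ne\pm1$, the quotient by~$I$ is the coordinate ring $\CC[\mathcal M]$.
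The commuting derivations $\p_t$ and~$\p_x$ descend to it, and the Frobenius theorem completes the proof.
\end{proof}

\begin{proposition}\label{prop:Embedding}
For the potential~$V$ of any solution of~\eqref{eq:Chain},
the algebra $\Lambda(V)$ contains a filtered subalgebra isomorphic to $\mathcal O^\lambda(\Gamma)$, whose symbol algebra is $\CC[p,q]^\Gamma$.
\end{proposition}

\begin{proof}
By~\eqref{eq:Equivariance} and Lemma~\ref{lem:Identities},
the correspondence $\hat p\mapsto\mathcal P$, $\hat q\mapsto\mathcal Q$, $k\mapsto L_k$
represents $H_\lambda$ by matrix operators commuting with $\p_t-\mathcal H$.
The idempotent~$e$ projects onto the columns with equal components.
On such columns $\mathcal H$ acts as $\p^2+V$.
We thus obtain a homomorphism $eH_\lambda e\to\Lambda(V)$.
An element whose leading part is an invariant form $\sigma$ of degree~$n$
is sent to an operator with the symbol $\sigma(z)\xi^n=\sigma(p,q)$.
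Hence the homomorphism is injective and preserves degrees.
\end{proof}

\begin{remark}
For $\Gamma=\{1\}$ we have $V=0$, $\mathcal P=\p$ and $\mathcal Q=2t\p+x$, which is the situation of~\cite{kp}.
For $\Gamma=\{\pm1\}$ the chain gives $f_{-1}=-\lambda_{-1}/(4x)$ and $V=\frac14\lambda_{-1}(2-\lambda_{-1})x^{-2}$.
These are the two nonsolvable cases of Lie's classification.
For a cyclic group of any order there is an invariant of degree two, and so the equation becomes stationary after a point transformation.
The other two basic invariants then give ladder operators of order~$|\Gamma|$, as in the periodic dressing chain~\cite{adl,vs}.
\end{remark}

\section{Complete symmetry algebras}\label{sec:Complete}

In this section $|\Gamma|\geqslant3$, and $\lambda$ is fixed.
The group~$\Gamma$ is then generated by its elements $k\ne\pm1$.
We linearize the chain at a formal solution near $x=\infty$.
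Each $k\ne\pm1$ contributes a Gaussian perturbation of the potential,
and we show that a symmetry survives this perturbation only if its leading part is $k$-invariant.
The exponents of the Gaussians are $-\theta_kx^2$, where
\[
\theta_k:=\frac{d_k}{2\omega_k}\in\CC(t),\qquad k\ne\pm1.
\]

\begin{lemma}\label{lem:Rays}
The vectors $w_k^\pm:=\big(\dot\theta_k/(4\theta_k)\pm\theta_k\big)z+\frac12\dot z$ satisfy
$w_k^+=\omega_k^{-1}(1-k^{-1})z$ and $w_k^-=kw_k^+$.
In particular, the functions $\theta_k$ are pairwise distinct.
\end{lemma}

\begin{proof}
The matrix $M:=k-k^{-1}$ is traceless, so the bilinear form $\omega(v,Mw)$ is symmetric.
We have $\omega(z,Mz)=2\omega_k$ and hence $\omega(\dot z,Mz)=\dot\omega_k$.
Therefore, $Mz=-\frac12\dot\omega_kz+\omega_k\dot z$ and $2\omega_kw_k^\pm=(M\pm d_k)z$.
It remains to substitute $d_k=2-k-k^{-1}$.
If $\theta_k=\theta_h$, then $w_k^\pm=w_h^\pm$ and $kw_k^+=hw_k^+$.
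This gives $k=h$, since $\Gamma$ acts freely on nonzero vectors.
\end{proof}

Consider the field $\mathbb F:=\CC(t)((x^{-1}))$ with the derivations $\p_t$ and~$\p_x$.
By $O(x^j)$ we denote elements of~$\mathbb F$ of degree at most~$j$ in~$x$.

\begin{lemma}\label{lem:Formal}
There is a differential field $\mathbb U\supset\mathbb F$ containing an element~$\ell$ with $\ell'=1/x$, $\dot\ell=0$
and nonzero elements $y_k$, $k\ne\pm1$, with
\[
y_k'/y_k=-2\theta_kx+O(1),\qquad\dot y_k/y_k=-\dot\theta_kx^2+O(x),
\]
such that the chain has a solution $f^0+\epsilon\phi$ in $\mathbb U[\epsilon]/(\epsilon^2)$
whose potential $V_0+\epsilon V_1$ satisfies
\[
V_0=O(x^{-2}),\qquad V_1=\sum_{k\ne\pm1}v_ky_k,\quad v_k=-4\theta_kx+O(1).
\]
\end{lemma}

\begin{proof}
Solving~\eqref{eq:ChainX} for the term $d_kxf_k$ and iterating, we find a solution of~\eqref{eq:ChainX} with $f_k^0=O(x^{-1})$.
The linearization of~\eqref{eq:ChainX} at~$f^0$ has the form
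\begin{gather}\label{eq:Linearized}
\omega_k\phi_k'+d_kx\phi_k=\sum_hO(x^{-1})\phi_h,\qquad k\ne1.
\end{gather}
Comparing the highest degrees shows that it has no nonzero solutions in~$\mathbb F$.
The ideal~$I$ from the proof of Proposition~\ref{prop:Compatibility} is stable under~$\p_t$.
Hence the differences between $\dot f^0_k$ and their values prescribed by~\eqref{eq:ChainT} solve~\eqref{eq:Linearized}.
Thus, $f^0$ satisfies the entire chain, and $V_0=O(x^{-2})$ by~\eqref{eq:Potential}.

If $-1\in\Gamma$, then \eqref{eq:Linearized} expresses $\phi_{-1}$ through the other components with coefficients $O(x^{-2})$.
For the column $\phi=(\phi_k)_{k\ne\pm1}$, the linearized chain is a compatible system over~$\mathbb F$ whose $x$-part is
\[
\phi'=\big(-2x\,{\rm diag}(\theta_k)+O(x^{-1})\big)\phi.
\]
Since the $\theta_k$ are distinct, a formal substitution $\phi=(1+O(x^{-1}))y$
reduces this part to the diagonal form $y_k'=g_ky_k$ with $g_k=-2\theta_kx+O(1)$, see \cite[\S\,11]{was}.
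Write the $t$-part as $\dot y=Gy$.
Compatibility means that $G_{hk}'=(g_h-g_k)G_{hk}$ for $h\ne k$ and $G_{kk}'=\dot g_k$.
Comparing degrees, we conclude that $G$ is diagonal and $G_{kk}=-\dot\theta_kx^2+O(x)$.
Adjoin indeterminates $\ell$ and~$y_k$ with the indicated derivatives to~$\mathbb F$.
The expression for~$V_1$ follows by linearizing~\eqref{eq:Potential}.
\end{proof}

Denote by $N_\Gamma(n)$ the dimension of the space of elements of $\CC[p,q]^\Gamma$ of degree at most~$n$.

\begin{lemma}\label{lem:Obstruction}
Let $\hat{\mathbb U}$ be any differential field extension of~$\mathbb U$, and let $\hat\CC$ be its field of constants.
The operators $A_0\in\hat{\mathbb U}[\p]$ of order at most~$n$ for which the system
\begin{gather}\label{eq:Pairs}
\delta_{V_0}A_0=0,\qquad\delta_{V_0}A_1=[V_1,A_0]
\end{gather}
holds with some $A_1\in\hat{\mathbb U}[\p]$ form a space of dimension at most $N_\Gamma(n)$ over~$\hat\CC$.
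\end{lemma}

\begin{proof}
{\it The coefficients.}
Put $\mathbb K:=\{c\in\hat{\mathbb U}\mid c'=0\}$.
The kernel of~$\p_x$ on $\mathbb F(\ell)$ is $\CC(t)$, because $1/x$ has no antiderivative in~$\mathbb F$.
A differential field is linearly disjoint, over its own constants, from the constants of any extension \cite[Chapter~II, \S\,1]{kol}.
Hence the differential ring~$\mathbb B$ generated by $\mathbb K$, $\mathbb F$ and~$\ell$
is isomorphic to $\mathbb K\otimes_{\CC(t)}\mathbb F[\ell]$ and embeds into $\mathbb K((x^{-1}))[\ell]$.
This defines the degree in~$x$ on~$\mathbb B$, with $\deg\ell=0$.

The elements $1$ and~$y_k$ are linearly independent over~$\mathbb B$.
Indeed, their logarithmic $x$-derivatives have pairwise differences of degree one.
Differentiating a shortest relation would equate such a difference
to the logarithmic derivative of a ratio of elements of~$\mathbb B$, which has negative degree.

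The derivation $\p_x$ maps each of the spaces $\mathbb B$ and $\mathbb By_k$ onto itself.
For $\mathbb B$ this follows by integration by parts.
For $\mathbb By_k$ it follows by induction on the power of~$\ell$, since $\p_x+y_k'/y_k$ is bijective on~$\mathbb F$.
Moreover, the kernel of~$\p_x$ lies in~$\mathbb B$.
Descending induction based on~\eqref{eq:DetEq} now shows that each solution of~\eqref{eq:Pairs} has the form
\[
A_0\in\mathbb B[\p],\qquad A_1=B+\sum_{k\ne\pm1}y_kB_k\quad\mbox{with}\quad B,B_k\in\mathbb B[\p].
\]

\medskip\noindent{\it The leading part of~$A_0$.}
Filter $\mathbb B[\p]$ by the total degree, with $\deg x=\deg\p=1$.
The leading part~$\bar A$ of an operator~$A$ is an element of the commutative domain $\mathbb K[x^{\pm1},\ell,\xi]$.
Let $A_0\ne0$ have total degree~$m$, and write $\bar A_0=\sum_jb_jx^{m-j}\xi^j$ with $b_j\in\mathbb K[\ell]$.
The first equation in~\eqref{eq:Pairs} implies $\p_t\bar A_0=2\xi\p_x\bar A_0$.
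The coefficient of the highest power of~$\xi$ in~$\bar A_0$ is thus annihilated by~$\p_x$.
Hence this power is~$m$, so that $0\leqslant m\leqslant n$ and $b_m\in\mathbb K$.
The equations $2(m-j+\p_\ell)b_j=\dot b_{j+1}$ then show that all $b_j$ belong to~$\mathbb K$.
Rewriting $\bar A_0$ as a form in $\xi$ and $2t\xi+x$, we see that its coefficients are annihilated by~$\p_t$ as well.
Therefore,
\[
\bar A_0(x,\xi)=\sigma\big(\xi z+\tfrac12x\dot z\big)
\]
for a binary form~$\sigma$ of degree~$m$ over~$\hat\CC$.

\medskip\noindent{\it The obstruction.}
Fix $k\ne\pm1$ and put $\theta:=\theta_k$.
The $y_k$-component of the second equation in~\eqref{eq:Pairs} is
\[
y_k^{-1}\delta_{V_0}(y_kB_k)=v_kA_0-(y_k^{-1}A_0y_k)v_k.
\]
If $B_k\ne0$, then the leading part of the left-hand side is
\[
\big(-\dot\theta x^2-(\xi-2\theta x)^2+\xi^2\big)\bar B_k
=4\theta x\Big(\xi-\Big(\frac{\dot\theta}{4\theta}+\theta\Big)x\Big)\bar B_k.
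\]
The right-hand side has total degree at most $m+1$, and its component of degree $m+1$ is
\[
-4\theta x\big(\bar A_0(x,\xi)-\bar A_0(x,\xi-2\theta x)\big).
\]
This component either is zero or coincides with the above leading part.
In both cases it vanishes for $\xi=(\dot\theta/(4\theta)+\theta)x$, which means that $\sigma(w_k^+)=\sigma(w_k^-)$.
By Lemma~\ref{lem:Rays}, the form $\sigma-\sigma\circ k$ vanishes at the vector $(1-k^{-1})z$.
The matrix $1-k^{-1}$ is invertible and $t$ is transcendental over~$\hat\CC$, so $\sigma=\sigma\circ k$.

Thus, $\sigma$ is $\Gamma$-invariant.
The space in question is filtered by the total degree,
and the associated graded space embeds into the space of invariants of degree at most~$n$.
\end{proof}

\begin{theorem}\label{thm:Main}
Let $\Gamma\subset{\rm SL}(2,\CC)$ be a finite subgroup with $|\Gamma|\geqslant3$,
and let $\lambda$ be any class function on~$\Gamma$ with $\lambda_1=1$.
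For each point of~$\mathcal M$ outside a countable union of algebraic hypersurfaces,
the potential~\eqref{eq:Potential} of the solution of~\eqref{eq:Chain} through this point satisfies
\[
\Lambda(V)\simeq\mathcal O^\lambda(\Gamma),\qquad\gr\Lambda(V)=\CC[p,q]^\Gamma.
\]
\end{theorem}

\begin{proof}
For an element~$a$ of a differential ring, write
\[
{\rm T}a:=\sum_{i,j\geqslant0}\frac{\p_t^i\p_x^ja}{i!\,j!}\,\tau^i\chi^j.
\]
By Proposition~\ref{prop:Compatibility}, we can regard $V$ as an element of the differential domain $\CC[\mathcal M]$.
The matrix $O:=O_n({\rm T}V)$ from Lemma~\ref{lem:Matrix} then has entries in $\CC[\mathcal M]$.
We claim that its rank is at least $N-N_\Gamma(n)$.

Suppose that the rank is smaller.
Consider the ring homomorphism $\CC[\mathcal M]\to\mathbb U[\epsilon]$
that fixes $t$ and~$x$ and sends $f_k$ to $f_k^0+\epsilon\phi_k$ for $k\ne\pm1$.
The kernel of the image of~$O$ is a direct summand of $\mathbb U[\epsilon]^N$ of rank greater than $N_\Gamma(n)$.
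Modulo~$\epsilon^2$ the homomorphism commutes with $\p_t$ and~$\p_x$,
and so $O$ becomes $O_n({\rm T}V_0+\epsilon{\rm T}V_1)$.
Let $S$ be the space of pairs $(A_0,A_1)$ of operators of order at most~$n$ with coefficients in $\mathbb U[[\tau,\chi]]$
that solve~\eqref{eq:Pairs} with ${\rm T}V_0$ and ${\rm T}V_1$ in place of $V_0$ and~$V_1$.
By Lemma~\ref{lem:Matrix}, the space~$S$ is finite-dimensional over~$\mathbb U$,
and its first components span a space of dimension greater than $N_\Gamma(n)$.

The commuting derivations $\p_t-\p_\tau$ and $\p_x-\p_\chi$ of $\mathbb U[[\tau,\chi]]$
annihilate exactly the series of the form~${\rm T}a$.
Acting on coefficients of operators, they preserve~$S$ and define an integrable connection on it.
Adjoin a fundamental matrix of this connection to~$\mathbb U$.
Over the resulting differential field~$\hat{\mathbb U}$, the space~$S$ has a basis of horizontal pairs.
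Each of them is the image under~${\rm T}$ of a solution of~\eqref{eq:Pairs} with coefficients in~$\hat{\mathbb U}$.
More than $N_\Gamma(n)$ of the first components of these solutions are linearly independent over the constants.
This contradicts Lemma~\ref{lem:Obstruction} and proves the claim.

For each~$n$, choose a nonzero minor of~$O$ of size $N-N_\Gamma(n)$.
At a point of~$\mathcal M$ where none of these minors vanishes,
Lemma~\ref{lem:Matrix} gives $\dim\Lambda^n\leqslant N_\Gamma(n)$ for all~$n$.
Hence the subalgebra from Proposition~\ref{prop:Embedding} exhausts~$\Lambda(V)$.
\end{proof}

A filtered quantization of $\CC[p,q]^\Gamma$ is a filtered algebra whose commutator lowers degrees by two
and whose associated graded Poisson algebra is $\CC[p,q]^\Gamma$.
Losev~\cite{los} proved that each such algebra is isomorphic to some $\mathcal O^\lambda(\Gamma)$.

\begin{corollary}\label{cor:List}
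Up to isomorphism of filtered algebras, the noncommutative nontoric algebras $\Lambda(V)$
whose symbol algebras are finitely generated and integrally closed
are precisely the algebras $\mathcal O^\lambda(\Gamma)$ with $\Gamma$ of type $D_n$, $n\geqslant4$, $E_6$, $E_7$ or~$E_8$ and with arbitrary~$\lambda$.
\end{corollary}

\begin{proof}
For such an algebra, Theorem~\ref{thm:Classification} gives $\gr\Lambda(V)=\CC[p,q]^\Gamma$ after a change of time,
and Losev's theorem applies.
The converse is Theorem~\ref{thm:Main}.
\end{proof}

For noncyclic~$\Gamma$, the equations from Theorem~\ref{thm:Main} have no nontrivial Lie symmetries,
and so they are not equivalent to equations with time-independent potentials.
Their symmetry algebras are generated by three operators, whose orders are listed in the table in Section~\ref{sec:Classification}.
For the binary icosahedral group, the chain has $118$ initial values $f_k$ and eight parameters~$\lambda_k$,
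and the lowest nontrivial symmetry has order twelve.

\begin{remark}
Each of the types $D$ and~$E$ is realized by real equations.
Conjugate a noncyclic group~$\Gamma$ into ${\rm SU}(2)$ in such a way that one of its elements of order four becomes
$j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Then the complex conjugate of each $k\in\Gamma$ is $\bar k=jkj^{-1}\in\Gamma$.
For real~$\lambda$, the chain is invariant under the involution $f_k(t,x)\mapsto\overline{f_{\bar k}(\bar t,\bar x)}$.
Consider the points of~$\mathcal M$ with real $t$ and~$x$ and with $f_{\bar k}=\overline{f_k}$.
By uniqueness, the solutions through them have potentials that are real for real $t$ and~$x$.
These points constitute a real form of~$\mathcal M$, which is not covered by countably many algebraic hypersurfaces.
Hence Theorem~\ref{thm:Main} applies to some of them.
\end{remark}

\section{Conclusion}\label{sec:Conclusion}

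The Weyl algebra of the heat equation turns out to be the simplest member of a family of symmetry algebras
indexed by the finite subgroups of ${\rm SL}(2,\CC)$.
The reason is that the symbols of a noncommutative polynomial algebra complete the time variable to an algebraic curve.
Closedness under the Poisson bracket makes this curve rational and allows at most three special points on it.
Three special points force a platonic triple, which gives Theorem~\ref{thm:Classification}.
The dressing chains of Section~\ref{sec:Chains} realize every such triple with every quantization,
and Theorem~\ref{thm:Main} shows that the symmetries constructed from them are, in general, the only ones.

Several questions remain open.
Finite generation was used in an essential way to attain the minima~$\mu_P$,
and we do not know whether the time curve is rational for every noncommutative algebra~$\Lambda(V)$.
In case~(ii) of Theorem~\ref{thm:Classification}, it is natural to expect that the algebras with nonzero codimension
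are related to the algebras $\mathcal O^\lambda(\Gamma)$ by Darboux transformations, but we have not proved this.
We have also not determined all potentials with a given algebra $\mathcal O^\lambda(\Gamma)$,
nor which of the toric algebras are complete symmetry algebras.
Finally, the periodic dressing chains of periods three and four reduce to the fourth and fifth Painlev\'e equations~\cite{adl,vs}.
This suggests that the chains on the remaining groups have the Painlev\'e property
and that their solutions deserve study as special functions of two variables.

\end{document}
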